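\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PD}{\mathbb{S}_{++}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A set-valued generalization of the entropic Caffarelli theorem via moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chewi and Pooladian proved that the Hessian of the entropic Brenier potential from $e^{-V}$ to $e^{-W}$ is at most an explicit constant $L_\eps$ whenever $\nabla^2V\preceq\beta I$ and $\nabla^2W\succeq\alpha I$. For log-concave marginals, we show that these one-sided bounds can be replaced by any closed set $\cC$ of positive definite matrices such that $\cC$ and $\cC^{-1}$ are convex: if $\nabla^2V\in\beta\cC$ and $\nabla^2W\in\alpha\cC^{-1}$, then the Hessian of the potential lies in $L_\eps\cC$, for every $\eps\ge0$. The condition on $\cC$ is necessary as well as sufficient for this inclusion and its counterpart for the second potential to hold for all $\eps$. As one consequence, a pointwise bound on the condition numbers of $\nabla^2V$ and $\nabla^2W$ passes without loss to the derivative of the transport map. The proof rests on a common extension of the Brascamp--Lieb and Cram\'er--Rao inequalities, which we derive from the moment map.
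\end{abstract}

\section{Introduction}

For $\alpha,\beta>0$ and $\eps\ge0$, put
\[
L_\eps:=\frac12\,\bigl(\sqrt{4\beta/\alpha+\eps^2\beta^2}-\eps\beta\bigr)\,.
\]
Our starting point is the main result of~\cite{CP}.

\begin{theorem}[Chewi--Pooladian]\label{thm:cp}
Let $P=\exp(-V)$ have full support in $\R^d$ and let $Q=\exp(-W)$ have convex support, with $V,W$ of class $C^2$ in the interiors of the supports. If $\nabla^2V\preceq\beta I$ and $\nabla^2W\succeq\alpha I$, then $\nabla^2\phi_\eps\preceq L_\eps I$ for every $\eps>0$.
\end{theorem}

Here $\phi_\eps$ is the entropic Brenier potential from $P$ to $Q$, recalled in Section~\ref{sec:eot}. There is a symmetric lower bound, and the limit $\eps\searrow0$ is Caffarelli's contraction theorem~\cite{Caf}.

Theorem~\ref{thm:cp} has since been extended in several ways. The scalar bounds may be replaced by non-commuting matrices, as shown by Gozlan and Sylvestre~\cite{GS} for $\eps=0$ and by Del Moral~\cite{DM} for $\eps>0$. For $\eps=0$, the largest eigenvalue may be replaced by the trace~\cite{DS,GS}. More generally, Bidoia~\cite{Bid} replaces it by any convex, homogeneous function that is increasing in the PSD ordering; this is the result closest to ours. A separate line of work, which we do not pursue, relaxes the convexity of $W$~\cite{Con,Gwo}.

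All of the Hessian estimates just mentioned are monotone in the PSD ordering. They therefore miss properties such as being well conditioned, which can be destroyed both by increasing and by decreasing a matrix. It is natural to ask for the complete list of pointwise Hessian constraints that entropic optimal transport preserves.

In this paper, we answer this question for log-concave marginals. Call a set $\cC$ of positive definite matrices \emph{doubly convex} if both $\cC$ and $\cC^{-1}:=\{M^{-1}:M\in\cC\}$ are convex. For every closed doubly convex set and every $\eps\ge0$, we prove that
\[
\nabla^2V\in\beta\cC\quad\text{and}\quad\nabla^2W\in\alpha\cC^{-1}
\qquad\Longrightarrow\qquad\nabla^2\phi_\eps\in L_\eps\cC\,,
\]
together with a matching inclusion for the second potential. The constant is that of Theorem~\ref{thm:cp}, and every point of $L_\eps\cC$ is attained. Conversely, if a closed set is not doubly convex, then one of the two inclusions fails for some $\eps$ and some pair of Gaussians (Theorem~\ref{thm:main}). So a constraint of this form is preserved for all marginals as soon as it is preserved for Gaussian ones.

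As a byproduct, we obtain a scale-free contraction theorem. If $\nabla^2V$ and $\nabla^2W$ have condition number at most $\kappa$ at each point, then so does $\nabla^2\phi_\eps$ (Corollary~\ref{cor:qc}). No upper or lower bound on the Hessians is assumed. We have not seen this statement before, even for $\eps=0$.

The proof in~\cite{CP} alternates the Brascamp--Lieb and Cram\'er--Rao inequalities, and the idea of finding a class of potentials that is stable under the Sinkhorn map goes back to Fathi, Gozlan, and Prod'homme~\cite{FGP}. We keep this scheme, but the two classical inequalities no longer suffice. The main new ingredient is Theorem~\ref{thm:cov}: the inverse covariance of a log-concave measure lies in every closed doubly convex set that contains the Hessians of its potential. We prove it with the moment map~\cite{CEK,Kla}, whose Hessian is a Stein kernel, as observed by Fathi~\cite{Fat}. The argument is in the spirit of Hamilton's maximum principle for tensors~\cite{Ham}. Convexity in the inverse matrix plays a related role in Andrews' pinching estimates~\cite{And}, and the Riemannian geometry of positive definite matrices was applied to Brenier Hessians by Klartag and Kolesnikov~\cite{KK}.

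Finally, Section~\ref{sec:avg} replaces the pointwise constraints by averaged ones, again with the constant $L_\eps$.

\section{Background}

\subsection{Assumptions}

\begin{assumption}\label{ass}
Unless stated otherwise, $P=\exp(-V)$ and $Q=\exp(-W)$ are probability measures on $\R^d$, where $V,W:\R^d\to\R$ are convex.
\end{assumption}

In particular, both measures have positive, locally Lipschitz densities and finite moments of all orders. We write $\PD$ for the set of positive definite $d\times d$ matrices.

\begin{definition}
A \emph{shape} is a non-empty set $\cC\subseteq\PD$ which is closed in $\PD$. It is \emph{doubly convex} if $\cC$ and $\cC^{-1}$ are convex. A function $F:\PD\to\R$ is \emph{doubly convex} if $F$ and $M\mapsto F(M^{-1})$ are convex.
\end{definition}

Order intervals such as $\{aI\preceq M\preceq bI\}$ are doubly convex. Double convexity of shapes is stable under inversion, positive scaling, and non-empty intersection.

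It is convenient to impose Hessian constraints in the weak sense. For a convex shape $\cC$, let $\overline\cC$ be its closure in the space of symmetric matrices. Let $\cH(\cC)$ be the set of convex functions $u:\R^d\to\R$ such that $\int u\,\nabla^2\eta\in\overline\cC$ for every smooth, compactly supported probability density $\eta$. For $u\in W^{2,1}_{\rm loc}$, this means that $\nabla^2u\in\overline\cC$ almost everywhere. The class $\cH(\cC)$ is stable under translation, mollification, addition of affine functions, and locally uniform limits. Moreover,
\begin{equation}\label{eq:sum}
\cH(a\cC)+\cH(b\cC)\subseteq\cH\bigl((a+b)\,\cC\bigr)\qquad(a,b>0)\,.
\end{equation}

\subsection{Optimal transport without regularization}\label{sec:ot}

By Brenier's theorem, there is a convex function $\phi_0$, unique up to a constant, such that $\nabla\phi_0$ pushes $P$ forward to $Q$. It minimizes $\int u\dd P+\int u^*\dd Q$ over convex functions $u$; see~\cite{Vil}. We set $\psi_0:=\phi_0^*$.

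We use Caffarelli's regularity theory in the form given in~\cite{CEF}: if $V,W\in C^{k,\gamma}_{\rm loc}(\R^d)$ with $k\ge0$ and $0<\gamma<1$, then $\phi_0,\psi_0\in C^{k+2,\gamma}_{\rm loc}(\R^d)$. Under Assumption~\ref{ass}, the maps $\nabla\phi_0$ and $\nabla\psi_0$ are therefore mutually inverse $C^1$ diffeomorphisms, and
\begin{equation}\label{eq:ma}
\log\det\nabla^2\phi_0=W(\nabla\phi_0)-V\,.
\end{equation}
If $\nabla^2V$ and $\nabla^2W$ range in a compact subset of $\PD$, then so does $\nabla^2\phi_0$, by the contraction theorem applied in both directions.

\subsection{Optimal transport with entropic regularization}\label{sec:eot}

For $\eps>0$, let $\pi_\eps$ minimize $\int\frac12\,\|x-y\|^2\dd\pi+\eps\,D_{\rm KL}(\pi\,\|\,P\otimes Q)$ among couplings of $P$ and $Q$. Define
\[
T_Pu(y):=\eps\log\int e^{(\langle x,y\rangle-u(x))/\eps}\dd P(x)\,,\qquad
T_Qv(x):=\eps\log\int e^{(\langle x,y\rangle-v(y))/\eps}\dd Q(y)\,.
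\]
The system $\psi_\eps=T_P\phi_\eps$, $\phi_\eps=T_Q\psi_\eps$ has a solution in $L^1(P)\times L^1(Q)$, which is unique up to adding opposite constants~\cite{Nutz}. These are the \emph{entropic Brenier potentials}, and $\pi_\eps$ has density $e^{(\langle x,y\rangle-\phi_\eps(x)-\psi_\eps(y))/\eps}$ with respect to $P\otimes Q$. With a suitable normalization, $\phi_\eps\to\phi_0$ in $L^1(P)$ along a sequence $\eps\searrow0$~\cite{NW}. Since the functions are convex, the convergence is locally uniform.

If $T_Pu$ is finite everywhere, then it is smooth, and differentiation gives
\begin{equation}\label{eq:hess}
\nabla^2T_Pu(y)=\eps^{-1}\cov(\mu_y)\,,\qquad
\mu_y\propto\exp\Bigl(-\frac{u+\eps V-\langle\cdot,y\rangle}{\eps}\Bigr)\,.
\end{equation}
The same holds for $T_Q$. For $u=\phi_\eps$, the measure $\mu_y$ is the conditional law $\pi_\eps^y$ of the first coordinate given the second. We write $\pi_\eps^x$ for the other conditional law. We also record that
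\begin{equation}\label{eq:L}
\frac1{L_\eps}=\frac1{L_\eps+\eps\beta}+\eps\alpha\,.
\end{equation}

\subsection{Covariance inequalities}

Let $\mu=\exp(-U)$ be a log-concave probability measure with covariance $\Sigma$. For smooth, strongly convex $U$, the Brascamp--Lieb~\cite{BL} and Cram\'er--Rao inequalities read
\[
\bigl(\E_\mu[(\nabla^2U)^{-1}]\bigr)^{-1}\preceq\Sigma^{-1}\preceq\E_\mu[\nabla^2U]\,.
\]
If $\nabla^2U$ takes values in a doubly convex shape $\cC$, then both ends of this chain lie in $\cC$. This does not by itself locate $\Sigma^{-1}$: for instance, the matrices between $I$ and $RI$ can have condition number as large as $R$. The next theorem shows that $\Sigma^{-1}$ lies in $\cC$ nevertheless.

\begin{theorem}\label{thm:cov}
Let $\mu=\exp(-U)$ be a probability measure with covariance $\Sigma$, where $U:\R^d\to\R$ is convex.
\begin{enumerate}
\item If $\cC$ is a doubly convex shape and $U\in\cH(\cC)$, then $\Sigma^{-1}\in\cC$.
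\item If $U$ is $C^2$ and $\nabla^2U$ ranges in a compact subset of $\PD$, then every doubly convex function $F$ satisfies
\[
F(\Sigma^{-1})\le\E_\mu\,F(\nabla^2U)\,.
\]
\end{enumerate}
\end{theorem}

The choices $F(M)=\langle e,M^{-1}e\rangle$ and $F(M)=\langle e,Me\rangle$ give back the two classical inequalities. Theorem~\ref{thm:cov} is proved in Appendix~\ref{app:cov}, independently of the results that follow.

\section{Main theorem}

\begin{theorem}\label{thm:main}
Let $\cC$ be a shape.
\begin{enumerate}
\item Suppose that $\cC$ is doubly convex, that $V\in\cH(\beta\cC)$, and that $W\in\cH(\alpha\cC^{-1})$. Then, for every $\eps\ge0$ and all $x,y\in\R^d$,
\begin{equation}\label{eq:main}
\nabla^2\phi_\eps(x)\in L_\eps\,\cC\qquad\text{and}\qquad
\bigl(\nabla^2\psi_\eps(y)\bigr)^{-1}\in(L_\eps+\eps\beta)\,\cC\,.
\end{equation}
Every matrix in $L_\eps\cC$ arises as $\nabla^2\phi_\eps(x)$ for some such pair $(P,Q)$.
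\item Conversely, suppose that~\eqref{eq:main} holds with $\alpha=\beta=1$ for every $\eps>0$ and all centered Gaussians $P,Q$ with $\nabla^2V\in\cC$ and $\nabla^2W\in\cC^{-1}$. Then $\cC$ is doubly convex.
\end{enumerate}
\end{theorem}

The shapes $\{M\preceq I\}$ and $\{M\succeq I\}$ give the upper and lower bounds of~\cite{CP} under Assumption~\ref{ass}; see Remark~\ref{rem:mono} for non-convex $V$. We prove the inclusions here. Attainment and the converse are proved in Appendix~\ref{app:gauss}.

\begin{proof}[Proof of~\eqref{eq:main}]
Fix $\eps>0$ and write $L=L_\eps$. Translating $Q$ adds a linear function to $\phi_\eps$ and translates $\psi_\eps$, so we may assume that $Q$ is centered. For a general shape, there is no a priori bound from which to start the bootstrap of~\cite{CP}. Instead, we minimize the dual objective over $\cH(L\cC)$ and show that the minimizer is $\phi_\eps$.

\textbf{Existence of a minimizer.}
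For $u\in\cH(L\cC)$, let
\[
J(u):=\int u\dd P+\int T_Pu\dd Q\in(-\infty,\infty]\,.
\]
This is well defined, since $u$ has an affine minorant and $T_Pu\ge-C\,(1+\|\cdot\|)$, as one sees by restricting the integral to the unit ball. The value of $J$ is unchanged when a constant is added to $u$. It is finite when $u$ is quadratic with Hessian in $L\cC$, because $T_Pu\le u^*$.

If $J(u)<\infty$, then the convex function $T_Pu$ is finite almost everywhere, hence everywhere. Normalize $u$ so that $T_Pu(0)=0$. Jensen's inequality gives $\int T_Pu\dd Q\ge0$, so $\int u\dd P\le J(u)$. Also, $\int u^-\dd P\le\eps\int e^{-u/\eps}\dd P=\eps$. A normalized minimizing sequence $(u_n)$ is thus bounded in $L^1(P)$. By convexity, a subsequence converges locally uniformly to some $u\in\cH(L\cC)$. Along it, $u_n$ and $T_Pu_n$ are bounded below by $-C\,(1+\|\cdot\|)$ with a common constant $C$. Fatou's lemma gives first $T_Pu\le\liminf T_Pu_n$ and then $J(u)\le\liminf J(u_n)$. So $u$ is a minimizer.

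\textbf{One Sinkhorn step.}
Let $v:=T_Pu$ and $u':=T_Qv$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int e^{(u'-u)/\eps}\dd P=1\,,\qquad\int e^{(T_Pu'-v)/\eps}\dd Q=1\,.
\end{equation}
In particular, the convex function $u'$ is finite everywhere.

Since $\cC$ is convex, \eqref{eq:sum} gives $u+\eps V\in\cH((L+\eps\beta)\,\cC)$. By~\eqref{eq:hess} and Theorem~\ref{thm:cov},
\begin{equation}\label{eq:v}
\nabla^2v(y)\in(L+\eps\beta)^{-1}\,\cC^{-1}\qquad\text{for all }y\,.
\end{equation}
Since $\cC^{-1}$ is convex, \eqref{eq:sum} and~\eqref{eq:L} then give $v+\eps W\in\cH(L^{-1}\cC^{-1})$. A second application of~\eqref{eq:hess} and Theorem~\ref{thm:cov} shows that
\begin{equation}\label{eq:u}
\nabla^2u'(x)\in L\cC\qquad\text{for all }x\,.
\end{equation}
Hence $u'$ is a competitor in the minimization.

By~\eqref{eq:fubini} and Jensen's inequality, $\int T_Pu'\dd Q\le\int v\dd Q$ and $\int u'\dd P\le\int u\dd P$. The latter inequality is strict unless $u'=u$. Minimality therefore forces $u'=u$. Thus $(u,v)$ is an integrable solution of the system in Section~\ref{sec:eot}, and it equals $(\phi_\eps,\psi_\eps)$ up to constants. Now~\eqref{eq:v} and~\eqref{eq:u} are the claimed inclusions.

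\textbf{The case $\eps=0$.}
We have $\phi_\eps/L_\eps\in\cH(\cC)$, and this passes to the locally uniform limit $\phi_0/L_0$. By Section~\ref{sec:ot}, $\nabla^2\phi_0$ is continuous and positive definite, so it takes values in $L_0\,(\overline\cC\cap\PD)=L_0\cC$. The second inclusion follows from $(\nabla^2\psi_0)^{-1}=\nabla^2\phi_0\circ\nabla\psi_0$.
\end{proof}

We now turn to shapes that are not monotone. For $\kappa\ge1$, let
\[
\cC_\kappa:=\{M\in\PD:\lambda_{\max}(M)\le\kappa\,\lambda_{\min}(M)\}\,.
\]

\begin{corollary}\label{cor:qc}
Let $V,W\in\cH(\cC_\kappa)$. Then, for every $\eps\ge0$, the matrix $\nabla^2\phi_\eps(x)$ has condition number at most $\kappa$ at every point, and this bound is attained. Consequently, for all $x,x'\in\R^d$,
\[
\langle\nabla\phi_\eps(x)-\nabla\phi_\eps(x'),x-x'\rangle
\ge\frac{2\sqrt\kappa}{1+\kappa}\,\|\nabla\phi_\eps(x)-\nabla\phi_\eps(x')\|\,\|x-x'\|\,.
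\]
\end{corollary}

\begin{proof}
The cone $\cC_\kappa$ is convex because $\lambda_{\max}$ is convex and $\lambda_{\min}$ is concave, and it equals its own inverse. So Theorem~\ref{thm:main} applies. The average of $\nabla^2\phi_\eps$ along the segment $[x',x]$ also lies in $\cC_\kappa$. Every $M\in\cC_\kappa$ satisfies $\langle a,Ma\rangle\ge\frac{2\sqrt\kappa}{1+\kappa}\,\|a\|\,\|Ma\|$, by the Kantorovich inequality.
\end{proof}

In other words, the optimal map between two measures whose scores are quasiconformal is itself quasiconformal, with the same linear distortion. Maps with the displayed property were studied by Kovalev~\cite{Kov}. The corollary covers, for example, $V=\sum_kc_k\,\|\cdot-a_k\|^{p_k}+\text{const}$ with $c_k>0$ and $1+\kappa^{-1}\le p_k\le1+\kappa$, and $W$ of the same form. The Hessians of such potentials can be unbounded or degenerate, so Theorem~\ref{thm:cp} does not apply in general.

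\begin{remark}
Here are two more families of doubly convex shapes.
\begin{itemize}
\item The non-empty sets $\{\tr h(M)\le\delta\}$, where $h(t)$ and $h(1/t)$ are convex on $(0,\infty)$. Taking $h(t)=(\max\{t,1/t\}-1)^p$ with $p\ge1$ shows that closeness to the identity in a Schatten sense passes from $\nabla^2V/\beta$ and $\nabla^2W/\alpha$ to $\nabla^2\phi_\eps/L_\eps$, with the same $\delta$.
\item The sets $\{\|2M-I\|_N\le1\}$, where $N\in\PD$ and $\|\cdot\|_N$ is the operator norm for the inner product $\langle\cdot,N\cdot\rangle$. The inverse set is defined by the linear inequality $NK+KN\succeq2N$. For this shape, \eqref{eq:main} implies that $\nabla\phi_\eps$ is $L_\eps$-Lipschitz for that inner product.
\end{itemize}
On the other hand, $\{\det M\le1\}$ is not convex when $d\ge2$, so~\eqref{eq:main} fails for determinant bounds.
\end{remark}

\begin{remark}\label{rem:mono}
Theorem~\ref{thm:cp} needs neither the convexity of $V$ nor full support for $Q$. These hypotheses can be dropped for other monotone constraints as well, because the classical covariance inequalities then suffice. Let $g$ be a convex, positively homogeneous, non-decreasing function on symmetric matrices, which is positive on non-zero PSD matrices. Under the regularity conditions of Theorem~\ref{thm:cp}, assume that $\nabla^2W\succ0$, $g(\nabla^2V)\le\beta$, and $g((\nabla^2W)^{-1})\le1/\alpha$. By~\cite[Proposition 1]{CP},
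\[
\nabla^2\phi_\eps(x)\preceq\E_{\pi^x_\eps}\bigl[(\nabla^2\psi_\eps+\eps\nabla^2W)^{-1}\bigr]\,,\qquad
\bigl(\nabla^2\psi_\eps(y)\bigr)^{-1}\preceq\E_{\pi^y_\eps}\bigl[\nabla^2\phi_\eps+\eps\nabla^2V\bigr]\,.
\]
The first bound shows that $\lambda:=\sup g(\nabla^2\phi_\eps)\le1/(\eps\alpha)$. The second gives $g((\nabla^2\psi_\eps)^{-1})\le\lambda+\eps\beta$. The shape $\{g\le1\}\cap\PD$ is doubly convex, since harmonic means lie below arithmetic means. Hence the first bound yields $\lambda\le((\lambda+\eps\beta)^{-1}+\eps\alpha)^{-1}$, that is, $\lambda\le L_\eps$. This is Theorem~\ref{thm:cp} for $g=\lambda_{\max}$, and an entropic version of~\cite{Bid} in general.
\end{remark}

\section{A generalization to averaged constraints}\label{sec:avg}

The second part of Theorem~\ref{thm:cov} leads to a form of the main theorem in which the pointwise constraints are replaced by integrals. The compactness assumption below is qualitative and does not enter the estimate.

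\begin{theorem}\label{thm:avg}
Let $V,W$ be $C^2$, with Hessians ranging in a compact subset of $\PD$. Let $\alpha,\beta>0$ and $\eps\ge0$ be arbitrary, and set $s:=L_\eps/(L_\eps+\eps\beta)$. Then every doubly convex function $F$ satisfies
\[
\int F\Bigl(\frac{\nabla^2\phi_\eps}{L_\eps}\Bigr)\dd P
\le\frac{s}{1+s}\int F\Bigl(\frac{\nabla^2V}{\beta}\Bigr)\dd P
+\frac{1}{1+s}\int F\bigl(\alpha\,(\nabla^2W)^{-1}\bigr)\dd Q\,.
\]
\end{theorem}

\begin{proof}
Let $\eps>0$ and define the matrix fields
\begin{equation}\label{eq:norm}
M:=\frac{\nabla^2\phi_\eps}{L_\eps}\,,\qquad
N:=\frac{(\nabla^2\psi_\eps)^{-1}}{L_\eps+\eps\beta}\,,\qquad
A:=\frac{\nabla^2V}{\beta}\,,\qquad D:=\alpha\,(\nabla^2W)^{-1}\,.
\end{equation}
By Theorem~\ref{thm:main}, all four take values in a compact order interval that does not depend on $\eps$. By~\eqref{eq:L}, we have $1-s=\eps\alpha L_\eps$. It follows that the negative log-densities of $\pi_\eps^y$ and $\pi_\eps^x$ have Hessians
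\begin{equation}\label{eq:cond}
\frac{L_\eps+\eps\beta}{\eps}\,\bigl(sM+(1-s)A\bigr)
\qquad\text{and}\qquad
\frac{1}{\eps L_\eps}\,\bigl(sN^{-1}+(1-s)D^{-1}\bigr)\,.
\end{equation}
By~\eqref{eq:hess}, their inverse covariances are $N(y)$ and $M(x)^{-1}$, multiplied by the same two prefactors. Apply Theorem~\ref{thm:cov} to rescalings of $F$ and of $K\mapsto F(K^{-1})$, and then use convexity. This gives
\begin{align*}
F(N(y))&\le s\,\E_{\pi_\eps^y}F(M)+(1-s)\,\E_{\pi_\eps^y}F(A)\,,\\
F(M(x))&\le s\,\E_{\pi_\eps^x}F(N)+(1-s)\,\E_{\pi_\eps^x}F(D)\,.
\end{align*}
Integrating against $Q$ and $P$ respectively and combining, we get
\[
(1-s^2)\int F(M)\dd P\le s\,(1-s)\int F(A)\dd P+(1-s)\int F(D)\dd Q\,.
\]
Dividing by $1-s^2$ proves the claim for $\eps>0$.

Along a sequence $\eps\searrow0$, the bounded fields $M$ converge weakly in $L^2(P)$ to $\nabla^2\phi_0/L_0$. Convex integral functionals are weakly lower semicontinuous, so the case $\eps=0$ follows.
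\end{proof}

For example, $F(M)=\|M\|_{\rm op}^p$ is doubly convex for $p\ge1$. Choosing $\beta$ to be the $L^p(P)$ norm of $\|\nabla^2V\|_{\rm op}$ and $1/\alpha$ to be the $L^p(Q)$ norm of $\|(\nabla^2W)^{-1}\|_{\rm op}$, we find that
\[
\bigl\|\,\|\nabla^2\phi_\eps\|_{\rm op}\,\bigr\|_{L^p(P)}\le L_\eps\,.
\]
Related Sobolev estimates for $\eps=0$ are due to Kolesnikov~\cite{Kol}. Theorem~\ref{thm:avg} also allows non-monotone functions such as $F(M)=\|M^{1/2}-M^{-1/2}\|_{\rm HS}^{2p}$.

\section{Discussion}

We have shown that double convexity is exactly the property that makes the entropic contraction theorem work. It was conjectured in~\cite{CP} that entropic arguments could recover Klartag's bounds on the moment map. Here the implication runs in the opposite direction, with the moment map supplying the covariance inequality needed for the entropic result.

We leave two questions open. First, the converse in Theorem~\ref{thm:main} uses both potentials and large values of $\eps$, so it does not characterize the shapes preserved at $\eps=0$ alone. Second, we treat non-convex $V$ only for monotone constraints. It would be interesting to allow general convex sets that extend beyond $\PD$.

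\appendix

\section{Proof of the covariance inequality}\label{app:cov}

We first show that the unregularized Brenier map preserves compact doubly convex shapes. We then apply this to the moment map, and finally remove compactness.

\subsection{The geometric mean}

The geometric mean of $M,N\in\PD$ is $M\#N:=M^{1/2}(M^{-1/2}NM^{-1/2})^{1/2}M^{1/2}$. It is monotone in both arguments, commutes with congruences $M\mapsto RMR^\top$, and satisfies $(aM)\#(bN)=\sqrt{ab}\,M\#N$; see~\cite{Bha}. It is also the common limit of the iteration
\[
(M,N)\mapsto\bigl(\tfrac12(M+N),\;2\,(M^{-1}+N^{-1})^{-1}\bigr)\,,
\]
as follows from the scalar case after diagonalizing $M$ and $N$ by a congruence.

Call a continuous function $F:\PD\to\R$ \emph{geodesically convex} if $F(M\#N)\le\frac12(F(M)+F(N))$ for all $M,N$. The iteration shows that doubly convex shapes are stable under $\#$, and that doubly convex functions are geodesically convex. For every symmetric matrix $E$, a geodesically convex function is convex along the curve
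\begin{equation}\label{eq:geo}
\Exp_M(tE):=M^{1/2}e^{tM^{-1/2}EM^{-1/2}}M^{1/2}=M+tE+\tfrac{t^2}{2}\,EM^{-1}E+O(t^3)\,,
\end{equation}
because the geometric mean of two points of this curve is the point with the average parameter.

\begin{lemma}\label{lem:gauge}
Let $\cC$ be a compact doubly convex shape. There are a constant $\theta>0$ and a locally Lipschitz, geodesically convex function $G\ge0$, vanishing exactly on $\cC$, such that for all $M\in\PD$, $A\in\cC$, and $t\in[0,1]$,
\[
G\bigl((1-t)M+tA\bigr)\le(1-\theta t)\,G(M)\,,\qquad
G\bigl(((1-t)M^{-1}+tA^{-1})^{-1}\bigr)\le(1-\theta t)\,G(M)\,.
\]
\end{lemma}

\begin{proof}
Let $1+G(M)$ be the least $\lambda\ge1$ such that $\lambda^{-1}C\preceq M\preceq\lambda C$ for some $C\in\cC$. Then $\log(1+G)$ is the distance to $\cC$ in the Thompson metric, so $G$ is locally Lipschitz and vanishes exactly on $\cC$. The properties of $\#$ give
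\[
1+G(M\#N)\le\sqrt{(1+G(M))\,(1+G(N))}\le1+\tfrac12\,\bigl(G(M)+G(N)\bigr)\,.
\]

By compactness, there is $\theta\in(0,1]$ with $A\succeq\theta C$ for all $A,C\in\cC$. Let $(\lambda,C)$ be optimal for $M$. Put $M_t:=(1-t)M+tA$ and $C_t:=(1-t)C+tA\in\cC$. Then
\begin{align*}
M_t&\preceq\lambda C_t-t\,(\lambda-1)A\preceq\bigl((1-\theta t)\lambda+\theta t\bigr)\,C_t\,,\\
M_t&\succeq\lambda^{-1}C_t+t\,(1-\lambda^{-1})A\succeq\bigl((1-\theta t)\lambda^{-1}+\theta t\bigr)\,C_t
\succeq\bigl((1-\theta t)\lambda+\theta t\bigr)^{-1}C_t\,.
\end{align*}
This is the first inequality. The second is the first applied to $\cC^{-1}$, for which the corresponding function is $M\mapsto G(M^{-1})$ and the same $\theta$ works.
\end{proof}

\subsection{Brenier maps}

\begin{lemma}\label{lem:key}
Let $V,W$ be smooth, with Hessians ranging in a compact subset of $\PD$. Write $H:=\nabla^2\phi_0$, $A:=\nabla^2V$, and $B:=\nabla^2W\circ\nabla\phi_0$. If $F$ is locally Lipschitz and geodesically convex, then as $t\searrow0$,
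\[
2\int F(H)\dd P\le\int F\bigl((1-t)H+tA\bigr)\dd P+\int F\bigl(((1-t)H^{-1}+tB)^{-1}\bigr)\dd P+O(t^2)\,.
\]
\end{lemma}

\begin{proof}
By Section~\ref{sec:ot}, $H$ is smooth and ranges in a compact subset of $\PD$. Let $H^{kl}$ denote the entries of $H^{-1}$, and consider
\[
\mathscr Lf:=\sum_{k,l}H^{kl}\,\partial_{kl}f-\langle\nabla W(\nabla\phi_0),\nabla f\rangle
=e^{V}\operatorname{div}\bigl(e^{-V}H^{-1}\nabla f\bigr)\,.
\]
The second expression follows from~\eqref{eq:ma} and the fact that the cofactor matrix of a Hessian is divergence-free. Differentiating~\eqref{eq:ma} twice, and using the symmetry of $\nabla^3\phi_0$, gives the classical identity
\[
\mathscr LH=\sum_{k,l}H^{kl}\,(\partial_kH)\,H^{-1}\,(\partial_lH)+HBH-A\,.
\]

Suppose first that $F$ is smooth. At a given point, write $H^{-1}=\sum_mv_mv_m^\top$, and let $Z_m$ be the derivative of $H$ in the direction $v_m$. By the chain rule,
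\[
\mathscr L\bigl(F(H)\bigr)=F'(H)[HBH-A]+\sum_m\bigl\{F''(H)[Z_m,Z_m]+F'(H)[Z_mH^{-1}Z_m]\bigr\}\,.
\]
By~\eqref{eq:geo}, the term in braces is the second derivative of $F(\Exp_H(tZ_m))$ at $t=0$, so it is non-negative.

Let $\chi$ be a smooth, compactly supported function with $0\le\chi\le1$ and $\chi=1$ on the unit ball, and let $\chi_R:=\chi(\cdot/R)$ for $R\ge1$. The drift of $\mathscr L$ grows at most linearly, so $\mathscr L\chi_R$ is bounded uniformly in $R$. It also vanishes on the ball of radius $R$. Since $F(H)$ is bounded,
\[
\int\chi_R\,F'(H)[HBH-A]\dd P\le\int\chi_R\,\mathscr L\bigl(F(H)\bigr)\dd P=\int F(H)\,\mathscr L\chi_R\dd P\longrightarrow0\,.
\]
Thus $\int F'(H)[E_1+E_2]\dd P\ge0$, where $E_1:=A-H$ and $E_2:=H-HBH$. Convexity along~\eqref{eq:geo} gives $t\,F'(H)[E_i]\le F(\Exp_H(tE_i))-F(H)$. Hence, for every $t>0$,
\begin{equation}\label{eq:exp}
2\int F(H)\dd P\le\int F\bigl(\Exp_H(tE_1)\bigr)\dd P+\int F\bigl(\Exp_H(tE_2)\bigr)\dd P\,.
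\end{equation}

For general $F$, put $F_\eta(M):=\int F(RMR^\top)\,\eta(R)\dd R$, where $\eta$ is a smooth probability density on $d\times d$ matrices supported near the identity. This function is geodesically convex. It is smooth, as the substitution $R\mapsto RM^{-1/2}$ shows. It converges to $F$ locally uniformly as the support of $\eta$ shrinks, so~\eqref{eq:exp} holds for $F$.

Finally, uniformly on $\R^d$,
\[
\Exp_H(tE_1)=(1-t)H+tA+O(t^2)\,,\qquad\Exp_H(tE_2)=\bigl((1-t)H^{-1}+tB\bigr)^{-1}+O(t^2)\,.
\]
Since $F$ is locally Lipschitz, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:brenier}
Let $\cC$ be a compact doubly convex shape. If $V\in\cH(\cC)$, and $W\in\cH(\cC^{-1})$ is smooth, then $\phi_0\in\cH(\cC)$.
\end{lemma}

\begin{proof}
Suppose first that $V$ is smooth. Applying Lemma~\ref{lem:key} to the function $G$ of Lemma~\ref{lem:gauge} gives $2\theta t\int G(H)\dd P\le O(t^2)$. Hence $G(H)=0$ everywhere, which means that $H\in\cC$.

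In general, let $P_n\propto\exp(-V*\eta_n)$ for a sequence of mollifiers $\eta_n$, and let $u_n\in\cH(\cC)$ be the Brenier potential from $P_n$ to $Q$ with $u_n(0)=0$. The measures $P_n$ converge to $P$ and have bounded first moments. The gradients $\nabla u_n$ are uniformly Lipschitz, and $\int\nabla u_n\dd P_n$ is the mean of $Q$, so $\nabla u_n(0)$ is bounded. A subsequence therefore converges in $C^1_{\rm loc}$ to some $u\in\cH(\cC)$ whose gradient pushes $P$ forward to $Q$. By uniqueness, $u-\phi_0$ is constant.
\end{proof}

\subsection{Moment maps}

The existence of the moment map is due to Cordero-Erausquin and Klartag~\cite{CEK}. We minimize their functional over a restricted class, using its monotonicity along the Monge--Amp\`ere iteration; compare~\cite{Hun}.

\begin{lemma}\label{lem:moment}
Let $\cC$ be a compact doubly convex shape, and let $\mu=\exp(-U)$ be centered, with $U\in\cH(\cC)$ smooth. Then there is a smooth $u\in\cH(\cC^{-1})$ such that $\nabla u$ pushes $\rho\propto\exp(-u)$ forward to $\mu$.
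\end{lemma}

\begin{proof}
Consider $\Psi(u):=\int u^*\dd\mu-\log\int e^{-u}$ on $\cH(\cC^{-1})$. Since $\mu$ is centered, $\Psi$ is invariant under translating $u$ and adding constants. We may thus restrict to functions with $u(0)=0$ and $\nabla u(0)=0$. These satisfy uniform two-sided quadratic bounds and form a compact set for locally uniform convergence, on which $\Psi$ is continuous. So $\Psi$ has a minimizer $u$.

Let $\rho\propto\exp(-u)$, and let $v$ be the Brenier potential from $\rho$ to $\mu$. Lemma~\ref{lem:brenier}, applied to the shape $\cC^{-1}$, gives $v\in\cH(\cC^{-1})$. By the optimality of $v$ and by Jensen's inequality,
\[
\int v^*\dd\mu\le\int u^*\dd\mu+\int(u-v)\dd\rho\,,\qquad
\log\int e^{-v}\ge\log\int e^{-u}+\int(u-v)\dd\rho\,.
\]
Hence $\Psi(v)\le\Psi(u)$, with strict inequality unless $u-v$ is constant. By minimality, $\nabla u=\nabla v$. Since $u$ is both the potential of the source and the Brenier potential, the regularity statement in Section~\ref{sec:ot} can be iterated, and $u$ is smooth.
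\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
We may assume that $\mu$ is centered.

\textbf{Smooth $U$ and compact $\cC$.}
Let $u$ and $\rho$ be as in Lemma~\ref{lem:moment}, and let $H:=\nabla^2u$. Integration by parts gives
\[
\Sigma=\int\nabla u\,\nabla u^\top\dd\rho=\int H\dd\rho\,.
\]
The right-hand side lies in the compact convex set $\cC^{-1}$, which proves the first statement.

For the second statement, take $\cC$ to be a compact order interval containing the values of $\nabla^2U$, and let $\check F(M):=F(M^{-1})$. Apply Lemma~\ref{lem:key} to $\check F$ and the transport from $\rho$ to $\mu$, for which $A=H$ and $B=\nabla^2U\circ\nabla u$. Since $F$ is convex, we obtain
\[
2\int\check F(H)\dd\rho\le(2-t)\int\check F(H)\dd\rho+t\int F(B)\dd\rho+O(t^2)\,.
\]
Letting $t\searrow0$ and using the convexity of $\check F$,
\[
F(\Sigma^{-1})=\check F\Bigl(\int H\dd\rho\Bigr)\le\int\check F(H)\dd\rho\le\int F(B)\dd\rho=\E_\mu\,F(\nabla^2U)\,.
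\]

\textbf{Approximation.}
Suppose that finite convex functions $U_n$ converge pointwise to $U$. The convergence is then locally uniform. Since $e^{-U}$ is integrable, $U$ is coercive, and convexity gives $U_n\ge c\,\|\cdot\|-C$ for all large $n$, with $c>0$. By dominated convergence, the covariances of the measures proportional to $e^{-U_n}$ converge to $\Sigma\in\PD$.

The second statement now follows by mollifying $U$, because the Hessians converge pointwise and stay in a compact order interval.

For the first statement, fix $C_0\in\cC$ and let $q(x):=\frac12\langle x,C_0x\rangle$. Let $\eta_\delta$ be a mollifier. The functions $(1-\delta)\,U*\eta_\delta+\delta q$ are smooth and strongly convex, have Hessians in $\cC$, and converge to $U$ as $\delta\searrow0$. As $\cC$ is closed in $\PD$, we may assume that $U$ itself is smooth and strongly convex.

Now let $U_\delta:=((1-\delta)\,U^*+\delta q^*)^*$. This function is smooth. Since $\cC^{-1}$ is convex, its Hessian takes values in $\cC\cap\{aI\preceq M\preceq bI\}$ for some $0<a<b$ depending on $\delta$, and this is a compact doubly convex shape. With $p=\nabla U(x)$, we have
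\[
\langle x,p\rangle-(1-\delta)\,U^*(p)-\delta\,q^*(p)\le U_\delta(x)\le(1-\delta)\,U(x)+\delta\,q(x)\,,
\]
so $U_\delta\to U$ pointwise. The compact case applies to each $U_\delta$, and passing to the limit gives $\Sigma^{-1}\in\cC$.
\end{proof}

\section{Gaussian case}\label{app:gauss}

\textbf{Attainment.}
Given $C\in\cC$, let $P,Q$ be the centered Gaussians with $\nabla^2V=\beta C$ and $\nabla^2W=\alpha C^{-1}$. The inclusion~\eqref{eq:main} for the doubly convex shape $\{C\}$ gives $\nabla^2\phi_\eps=L_\eps C$. This completes the first part of Theorem~\ref{thm:main}. It also shows that equality can hold in Theorem~\ref{thm:avg}, for every $F$.

\medskip\noindent\textbf{The converse.}
Let $\alpha=\beta=1$, and let $P,Q$ be the centered Gaussians with $\nabla^2V=A$ and $\nabla^2W=D^{-1}$. The entropic potentials are then quadratic~\cite{JMPC}. Let $M=M(A,D)$ and $N=N(A,D)$ be the constant matrices defined in~\eqref{eq:norm}. The conditional laws are Gaussian, so their inverse covariances equal the Hessians~\eqref{eq:cond}. That is,
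\[
N=sM+(1-s)A\,,\qquad M^{-1}=sN^{-1}+(1-s)D^{-1}\,,
\]
where $s=L_\eps/(L_\eps+\eps)$ takes all values in $(0,1)$ as $\eps$ ranges over $(0,\infty)$. The hypothesis says that $M,N\in\cC$ whenever $A,D\in\cC$.

Fix $A_0,D_0\in\cC$ and a compact order interval $\mathcal I\subset\PD$ containing both. If $A,D\in\mathcal I$, then $M,N\in\mathcal I$ by the first part of the theorem. Hence $N=A+O(s)$ and $M=D+O(s)$, and so
\[
N=A+s\,(D-A)+O(s^2)\,,\qquad M^{-1}=D^{-1}+s\,(A^{-1}-D^{-1})+O(s^2)\,,
\]
uniformly over $A,D\in\mathcal I$.

Define $A_{k+1}:=N(A_k,D_0)\in\cC\cap\mathcal I$. Then $A_{k+1}-D_0=(1-s)\,(A_k-D_0)+O(s^2)$, which gives
\[
A_k-D_0=(1-s)^k\,(A_0-D_0)+O(s)\qquad\text{uniformly in }k\,.
\]
Given $t\in(0,1)$, let $s\searrow0$ and choose $k$ so that $(1-s)^k\to t$. Since $\cC$ is closed in $\PD$, we conclude that $tA_0+(1-t)D_0\in\cC$. Thus $\cC$ is convex. The same argument, applied to the inverses of $D_{k+1}:=M(A_0,D_k)$, shows that $\cC^{-1}$ is convex. \qed

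\begin{thebibliography}{99}
\small

\bibitem{And} B.~Andrews. Pinching estimates and motion of hypersurfaces by curvature functions. \emph{J. Reine Angew. Math.}, 608, 2007.

\bibitem{Bha} R.~Bhatia. \emph{Positive Definite Matrices}. Princeton University Press, 2007.

\bibitem{Bid} A.~Bidoia. Global estimates on the Brenier map. arXiv:2605.23731, 2026.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.}, 22, 1976.

\bibitem{Caf} L.~A.~Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.}, 214, 2000.

\bibitem{CP} S.~Chewi and A.-A.~Pooladian. An entropic generalization of Caffarelli's contraction theorem via covariance inequalities. \emph{C. R. Math.}, 361, 2023. arXiv:2203.04954.

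\bibitem{Con} G.~Conforti. Weak semiconvexity estimates for Schr\"odinger potentials and logarithmic Sobolev inequality for Schr\"odinger bridges. \emph{Probab. Theory Related Fields}, 189, 2024.

\bibitem{CEF} D.~Cordero-Erausquin and A.~Figalli. Regularity of monotone transport maps between unbounded domains. \emph{Discrete Contin. Dyn. Syst.}, 39, 2019.

\bibitem{CEK} D.~Cordero-Erausquin and B.~Klartag. Moment measures. \emph{J. Funct. Anal.}, 268, 2015.

\bibitem{DM} P.~Del Moral. A contraction theory for Sinkhorn and Schr\"odinger bridges via log-Sobolev inequalities. arXiv:2503.15963, 2025.

\bibitem{DS} G.~De Philippis and Y.~Shenfeld. Optimal transport maps, majorization, and log-subharmonic measures. arXiv:2411.12109, 2024.

\bibitem{Fat} M.~Fathi. Stein kernels and moment maps. \emph{Ann. Probab.}, 47, 2019.

\bibitem{FGP} M.~Fathi, N.~Gozlan, and M.~Prod'homme. A proof of the Caffarelli contraction theorem via entropic regularization. \emph{Calc. Var. Partial Differential Equations}, 59, 2020.

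\bibitem{GS} N.~Gozlan and M.~Sylvestre. Global regularity estimates for optimal transport via entropic regularisation. arXiv:2501.11382, 2025.

\bibitem{Gwo} M.~Gw\'o\'zd\'z. Caffarelli estimates under Lipschitz perturbations. arXiv:2609.04052, 2026.

\bibitem{Ham} R.~S.~Hamilton. Four-manifolds with positive curvature operator. \emph{J. Differential Geom.}, 24, 1986.

\bibitem{Hun} R.~Hunter. Monge--Amp\`ere iteration. \emph{Selecta Math.}, 25, 2019.

\bibitem{JMPC} H.~Janati, B.~Muzellec, G.~Peyr\'e, and M.~Cuturi. Entropic optimal transport between unbalanced Gaussian measures has a closed form. \emph{Advances in Neural Information Processing Systems}, 33, 2020.

\bibitem{Kla} B.~Klartag. Logarithmically-concave moment measures I. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116. Springer, 2014.

\bibitem{KK} B.~Klartag and A.~V.~Kolesnikov. Eigenvalue distribution of optimal transportation. \emph{Anal. PDE}, 8, 2015.

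\bibitem{Kol} A.~V.~Kolesnikov. On Sobolev regularity of mass transport and transportation inequalities. \emph{Theory Probab. Appl.}, 57, 2013.

\bibitem{Kov} L.~V.~Kovalev. Quasiconformal geometry of monotone mappings. \emph{J. Lond. Math. Soc.}, 75, 2007.

\bibitem{Nutz} M.~Nutz. \emph{Introduction to Entropic Optimal Transport}. Lecture notes, Columbia University, 2021.

\bibitem{NW} M.~Nutz and J.~Wiesel. Entropic optimal transport: convergence of potentials. \emph{Probab. Theory Related Fields}, 184, 2022.

\bibitem{Vil} C.~Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
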